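\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{myenumerate}{\begin{enumerate}[label=\upshape(\textit{\roman*})]}{\end{enumerate}}
\newcommand{\itm}[1]{\textup{(\textit{\romannumeral#1})}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{(Random) Spanning Trees of the Same Volume Growth}
\author{Claude}
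\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected, locally finite graph $G$ has a spanning tree in which every ball of radius $Cr$ contains a ball of $G$ of radius $r$. Here $C$ is an absolute constant, and one tree serves all centers and all radii. In particular, every graph of uniform volume growth $g$ has a spanning tree of uniform volume growth $g$. This answers a question of Kontogeorgiou and Winter, with no assumption on $g$, and it applies to all Cayley graphs.

The construction can be carried out equivariantly. Every infinite unimodular random graph of uniform growth has a unimodular spanning forest whose trees have that same growth, and these trees are one-ended if the growth is super-linear. We also show that a graph of uniform growth need not contain subgraphs of all smaller growths.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, locally finite graph, and let
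\[
B_G(v,r):=\{w\in V(G)\mid d_G(v,w)\le r\}
\]
denote the \emph{ball} with center $v$ and radius $r$. For a non-decreasing function $g\colon\RR_{\ge0}\to\RR_{\ge0}$, one says that $G$ has \emph{uniform growth $g$} if, for suitable $c_1,C_1,c_2,C_2>0$,
\begin{equation}\label{eq:uniform}
C_1\cdot g(c_1r)\le|B_G(v,r)|\le C_2\cdot g(c_2r)\quad\text{for all $v\in V(G)$ and $r\ge1$}.
\end{equation}
Cayley graphs are the main source of examples. Their growth can be polynomial, exponential or, as Grigorchuk discovered \cite{grigorchuk}, intermediate.

Trees of uniform polynomial growth appear in the work of Benjamini and Schramm \cite{BSrecurrence}. Kontogeorgiou and Winter \cite{KW} built a tree, and also a unimodular random tree, of uniform growth $g$ for every super-additive and log-concave $g$. They report that their first plan was different, namely to extract the tree from a graph that already has the right growth, such as a Cayley graph of the Grigorchuk group. Whether this can be done is their first open problem \cite[Question~5.1]{KW}: does a graph of uniform growth $g$ have a spanning tree, or at least a subtree, of uniform growth $g$?

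The upper bound in \eqref{eq:uniform} passes to subgraphs, so only the lower bound is at stake. It is easy to keep it for one center, by taking a breadth-first search tree. It is also easy to keep it for one radius, by taking such a tree in each Voronoi cell of a net. The difficulty is to serve all centers and radii at once. A tree that roughly preserves all distances does not exist even in $\mathbb Z^2$. Iterating the Voronoi construction lengthens paths at every scale, and these losses multiply.

In this article we show that the losses can be avoided in every graph. Growth plays no part in the proof: we find a spanning tree whose balls \emph{contain} balls of the ambient graph.

Several earlier results look for a subtree that is as large as its host in some sense. Lyons \cite{lyons} found in each Cayley graph a geodesic spanning tree whose branching number is the exponential growth rate of the group. Benjamini and Schramm proved that a graph with positive Cheeger constant contains a tree with positive Cheeger constant \cite{BScheeger}, and asked a similar question for graphs of pinched exponential growth \cite{BSpinched}. Tim\'ar \cite{timar} constructed one-ended spanning trees in one-ended amenable unimodular graphs, without control of their growth.

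The closest results for finite graphs concern low-stretch spanning trees. A line of work starting with \cite{AKPW,EEST,AN} has recently led to random spanning trees of expected stretch $O(\log n)$ in all $n$-vertex graphs \cite{hajiaghayi}. The Ramsey spanning trees of \cite{ramsey} preserve the distances from $n^{1-1/k}$ of the vertices up to a factor $O(k\log\log n)$. These are statements about typical or selected vertices, and the factors depend on $n$. For uniform growth we need a statement about every vertex, with a constant factor.

\subsection{Main results}

Throughout, $C:=2^{25}$. We have not tried to make this number small.

\begin{main}\label{main}
Every connected, locally finite graph $G$ has a spanning tree $T$ with the following property:
\begin{equation}\label{eq:ball}
\text{for all $v\in V(G)$ and $r\ge0$ there is a vertex $p$ with } B_G(p,r)\subseteq B_T(v,Cr).
\end{equation}
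\end{main}

Equivalently, for every $r$, every set of vertices that meets all $r$-balls of $G$ also meets all $Cr$-balls of $T$. (For the converse direction, consider the complement of $B_T(v,Cr)$.) For a single radius and a single set, such a tree is given by the Voronoi construction, see e.g.\ \cite[Lemma~5]{davila}. In Theorem~\ref{main} the tree depends on neither. Counting vertices, we obtain the answer to the question of Kontogeorgiou and Winter.

\begin{main}\label{growth}
Every connected graph of uniform growth $g$ has a spanning tree of uniform growth $g$.
\end{main}

Thus every Cayley graph has a spanning tree that grows like the group around each of its vertices. There is also a random version.

\begin{main}\label{unimain}
Let $(G,o)$ be a unimodular random rooted graph that is almost surely (a.s.) infinite. Then $G$ has a random spanning forest $F$ such that $(G,F,o)$ is unimodular and \eqref{eq:ball} holds a.s.\ with $F$ in place of $T$.

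If $(G,o)$ has uniform growth $g$, then the component of $o$ in $F$ is a unimodular random rooted tree of uniform growth $g$. If moreover $\limsup_{r\to\infty}g(r)/r=\infty$, then this tree is a.s.\ one-ended.
\end{main}

In particular, each Cayley graph of the Grigorchuk group contains a one-ended unimodular random tree with the growth of that group.

Two examples mark the limits of these results. A graph of uniform growth $g$ need not have a subgraph of a given smaller uniform growth $h$, even if both functions are super-additive and log-concave (Example~\ref{ex:smaller}). This answers \cite[Question~5.2]{KW} in the negative. Furthermore, one cannot require $|B_T(v,Cr)|\ge|B_G(v,r)|$ for all $v$ and $r$, whatever the constant (Example~\ref{ex:center}).

\subsection{General notes on notation}

Graphs are simple and locally finite. The ambient graph $G$ is connected, and $d$ and $B$ without a subscript refer to $G$. For a subgraph $S\subseteq G$ we write $d_S$ for its path metric, which is infinite between different components, and we abbreviate $y\in V(S)$ to $y\in S$. Thus $d(x,S)$ is the distance from $x$ to $V(S)$ in $G$. A \emph{scale} is one of the numbers $1,2,4,8,\dots$

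\subsection{Overview}

Section~\ref{sec:construction} contains the construction. We grow a forest by attaching geodesics, each wrapped in a recursively defined tree that we call its sleeve. The key step is Lemma~\ref{res:extension}. It shows that, if the geodesics are attached in a suitable order, then each finds an empty cone around itself to hold its sleeve, while the forest stays shallow.

In Section~\ref{sec:growth} we show that a sleeve secures balls of all sizes up to a fixed fraction of its length, and that later attachments cannot take them away. This proves Theorems~\ref{main} and~\ref{growth}. Section~\ref{sec:unimodular} proves Theorem~\ref{unimain}, and Section~\ref{sec:last} contains the two examples and some questions.

Three ingredients have known origins. The cost by which we choose attachment points is the Prim--Dijkstra trade-off of \cite{alpert}. Clusters grown along shortest paths occur as the cones of \cite{EEST} and the petals of \cite{AN}. The formula \eqref{eq:height} below is McShane's extension of a Lipschitz function \cite{mcshane}. To our knowledge, the way in which they are combined here is new.

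\section{The construction}\label{sec:construction}

A spanning tree of the desired kind contains long paths, and each point of such a path must be close, in the tree, to a full ball. The danger is that other branches run alongside the path and cut it off from its surroundings. We therefore never add a bare path to the forest. We add it together with enough of its surroundings to keep other branches away.

\begin{notation}\label{not:sleeve}
A \emph{geodesic} is a path $P=p_0p_1\cdots p_L$ in $G$ with $d(p_0,p_L)=L\ge1$. We call $p_0$ its \emph{foot}, $p_L$ its \emph{head} and $|P|:=L$ its length. The \emph{zone} of $P$ is the cone
\[
Z(P):=\bigcup_{\ell=1}^{L}B(p_\ell,\ell/2).
\]
A \emph{sleeve} on $P$ is a tree $A$ with $P\subseteq A\subseteq G$ in which every vertex $y\ne p_0$ has an \emph{index} $\ell\in\{1,\dots,L\}$ such that
\begin{equation}\label{eq:sleeve}
d(y,p_\ell)\le\ell/4\qquad\text{and}\qquad d_A(y,p_0)\le2\ell.
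\end{equation}
For example, $P$ is a sleeve on itself.

The geodesic $P$ is \emph{clear} of a forest $S\subseteq G$ if $p_0\in S$ and $Z(P)$ contains no vertex of $S$. In this case a sleeve $A$ on $P$ meets $S$ only in $p_0$, so $S\cup A$ is a forest. We say that it arises by \emph{attaching} $A$. We also allow well-ordered sequences of attachments, in which each geodesic is clear of the union of everything that came before.
\end{notation}

The triangle inequality gives the following.

\begin{observation}\label{res:zone}
Let $A$ be a sleeve on $P=p_0\cdots p_L$.
\begin{myenumerate}
\item We have $V(A)\setminus\{p_0\}\subseteq Z(P)\subseteq B(p_L,L)$.
\item If $Z(P)$ contains no vertex of $S$, then $d(p_\ell,S)>\ell/2$ for $1\le\ell\le L$, and $d(y,S)>\ell/4$ for every vertex $y\in A$ of index $\ell$.
\end{myenumerate}
\end{observation}

The next procedure extends a forest until it comes close to every vertex of a given set. It will be used both to make sleeves and to assemble them.

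\begin{construction}[Extension]\label{constr:extension}
The input consists of
\begin{itemize}
\item a non-empty forest $S_0\subseteq G$, an integer $R\ge1$ and a real number $\rho>0$,
\item a set $X\subseteq V(G)$ with $d(x,S_0)\le R$ for all $x\in X$,
\item a sleeve $A(P)$ on each geodesic $P$ of length at most $R$.
\end{itemize}
Partition $X$ into classes $X_1,X_2,\dots$ so that distinct vertices of the same class are at distance more than $2R$. Singletons will do until Section~\ref{sec:unimodular}.

We maintain a subgraph $S$ and a non-negative integer \emph{height} $h(y)$ for each $y\in S$. Initially $S=S_0$ and $h=0$. Heights never change once they are assigned. A vertex $x\in X$ is \emph{waiting} if $d(x,S)>\rho$. A \emph{target} of $x$ is a vertex $a\in S$ that minimizes
\[
h(a)+25\,d(x,a).
\]
Comparison with a nearest vertex of $S_0$ shows that every target $a$ satisfies
\begin{equation}\label{eq:cost}
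h(a)+25\,d(x,a)\le25R.
\end{equation}

The procedure runs in rounds $t=0,1,\dots,25R$, and each round has steps $i=1,2,\dots$ In step $i$ of round $t$ we do the following, simultaneously for all waiting $x\in X_i$ that have a target of height exactly $t$. Choose such a target $a$ and a geodesic $P$ with foot $a$ and head $x$, and add $A(P)$ to $S$. Note that $\rho<|P|\le R$. Give each new vertex $y$ the height
\begin{equation}\label{eq:height}
h(y):=\min\{h(b)+8\,d(y,b)\mid b\in S,\ h(b)\ge t\},
\end{equation}
where $S$ is the subgraph before the step. A round ends with the union of the subgraphs obtained in its steps. The result of the last round is the \emph{extension of $S_0$ with parameters $(X,R,\rho)$}.
\end{construction}

\begin{lemma}\label{res:extension}
Let $S$ be the extension of $S_0$ with parameters $(X,R,\rho)$. Then
\begin{myenumerate}
\item $S$ arises from $S_0$ by attaching sleeves $A(P)$, where each $P$ has its head in $X$ and $\rho<|P|\le R$;
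\item $d_S(y,S_0)\le25R$ for all $y\in S$;
\item $d(x,S)\le\rho$ for all $x\in X$.
\end{myenumerate}
\end{lemma}

\begin{proof}
We show by induction that, throughout round $t$, the current subgraph $S$ is a forest and
\begin{align}
|h(y)-h(z)|&\le8\,d(y,z)&&\text{for all $y,z\in S$ of height at least $t$,}\label{eq:lip}\\
d_S(y,S_0)&\le h(y)&&\text{for all $y\in S$.}\label{eq:depth}
\end{align}
These statements hold at the start. They survive increasing unions and the passage from $t$ to $t+1$. Suppose that they hold before some step of round $t$, and let $P=p_0\cdots p_L$ be a geodesic chosen in this step, with head $x=p_L$.

We claim that $P$ is clear of $S$. Suppose that $q\in S$ satisfies $d(q,p_\ell)\le\ell/2$ for some $\ell\ge1$. Then $d(x,q)\le L-\ell/2$. Since $p_0$ is a target of $x$ and has height $t$,
\[
t+25L\le h(q)+25(L-\ell/2),\qquad\text{that is,}\qquad h(q)\ge t+\tfrac{25}2\ell.
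\]
In particular, \eqref{eq:lip} applies to $q$ and $p_0$. As $d(q,p_0)\le3\ell/2$, it gives $h(q)\le t+12\ell$. This contradiction proves the claim.

The geodesics chosen in one step have their sleeves and zones in the pairwise disjoint balls $B(x,R)$ around their heads. So the step amounts to attaching these sleeves one after another, in any order, and the result is a forest.

The right side of \eqref{eq:height} is an $8$-Lipschitz function of $y\in V(G)$. By \eqref{eq:lip} it agrees with $h$ on the old vertices of height at least $t$. Hence \eqref{eq:lip} is preserved. Now let $y\in A(P)$ be a new vertex of index $\ell$. By Observation~\ref{res:zone} its distance from the old forest exceeds $\ell/4$, so $h(y)>t+2\ell$. On the other hand, \eqref{eq:sleeve} and \eqref{eq:depth} show that its distance from $S_0$ in the new forest is at most
\begin{equation}\label{eq:newdepth}
h(p_0)+2\ell=t+2\ell.
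\end{equation}
Hence \eqref{eq:depth} is preserved as well. This completes the induction and proves \itm1. By \eqref{eq:cost}, the quantity \eqref{eq:newdepth} is at most $t+25L\le25R$, which proves \itm2.

For \itm3, suppose that $x\in X_i$ is still waiting at the end. Let $a$ be a target of $x$ in the final forest and put $t:=h(a)\le25R$. A vertex added in round $t'$ has height greater than $t'$, so $a$ was present when round $t$ began. The forest only grows and heights are fixed. Therefore $x$ was waiting in step $i$ of round $t$, and $a$ was one of its targets then. But then $x$ was added to the forest in that step, a contradiction.
\end{proof}

\begin{remark}
The heights have two tasks. They must bound distances in the forest from above, and they must vary slowly, so that a geodesic to a target cannot pass close to the forest on its way. Asking for both on the whole forest would make the distance to $S_0$ nearly the same in the forest as in $G$, at every vertex. The rounds relax this. Vertices of height below $t$ will never again serve as feet, so they can be left out of \eqref{eq:lip} and \eqref{eq:height}.
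\end{remark}

Lemma~\ref{res:extension} accepts arbitrary sleeves. We now use it to build the ones we need.

\begin{construction}[Sleeves]\label{constr:sleeve}
We define a tree $A(P)$ for each geodesic $P=p_0\cdots p_L$, by induction on $L$. Put $A_{1/2}:=P$. For each scale $s$ with $128s\le L$, in increasing order, let $A_s$ be the extension of $A_{s/2}$ with parameters
\[
X=\bigcup_{\ell=128s}^{L}B(p_\ell,s),\qquad R=s,\qquad\rho=s/512.
\]
We call this \emph{stage $s$}. It uses the trees $A(P')$ with $|P'|\le s<L$, which are sleeves by induction and the next lemma. Let $A(P)$ be the last tree obtained; if $L<128$, this is $P$ itself.
\end{construction}

\begin{lemma}\label{res:sleeve}
In Construction~\ref{constr:sleeve},
\begin{myenumerate}
\item $d_{A_s}(y,P)\le50s$ for all $y\in A_s$;
\item $Z(P')\subseteq Z(P)$ for each geodesic $P'$ attached in one of the stages;
\item $A(P)$ is a sleeve on $P$.
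\end{myenumerate}
\end{lemma}

\begin{proof}
Part \itm1 follows from Lemma~\ref{res:extension}~\itm2, since $25(1+2+4+\dots+s)<50s$.

Let $P'$ be attached in stage $s$. It has length at most $s$, and its head lies in $B(p_\ell,s)$ for some $\ell\ge128s$. By Observation~\ref{res:zone},
\[
Z(P')\subseteq B(p_\ell,2s)\subseteq B(p_\ell,\ell/4),
\]
which proves \itm2. Let $y$ be a vertex added with $A(P')$. Then $y\in Z(P')$, so the first condition in \eqref{eq:sleeve} holds with this $\ell$. By \itm1 there is a vertex $p_i$ with $d_{A_s}(y,p_i)\le50s$. As $P$ is a geodesic, $|i-\ell|=d(p_i,p_\ell)\le52s$. Hence $d_{A(P)}(y,p_0)\le\ell+102s\le2\ell$. This proves \itm3.
\end{proof}

From now on $A(P)$ always denotes the sleeve of Construction~\ref{constr:sleeve}. While a sleeve is built from small scales to large ones, the spanning forest is built from large scales to small ones.

\begin{construction}[Forests]\label{constr:forest}
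Fix $n\ge0$. Let $N\subseteq V(G)$ be a maximal set of vertices at pairwise distances greater than $2^{n+1}$. Suppose that each $x\in N$ is the head of a geodesic $P_x$ of length $2^n$, as is always the case if $G$ is infinite. Put
\[
F_{n+1}:=\bigcup_{x\in N}A(P_x).
\]
These sleeves and their zones lie in the pairwise disjoint balls $B(x,2^n)$. So $F_{n+1}$ is a forest, and by maximality every vertex of $G$ is within distance $2^{n+1}$ of it.

For $k=n,n-1,\dots,-1$, let $F_k$ be the extension of $F_{k+1}$ with parameters $(V(G),2^{k+1},2^k)$. By Lemma~\ref{res:extension}~\itm3, each extension is a valid input for the next, and $F^{(n)}:=F_{-1}$ is a spanning forest of $G$.
\end{construction}

Summing the bounds of Lemma~\ref{res:extension}~\itm2 gives
\begin{equation}\label{eq:climb}
d_{F^{(n)}}(v,F_k)\le50\cdot2^k\qquad\text{for all $v\in V(G)$ and $-1\le k\le n+1$}.
\end{equation}
So every vertex is close, in the forest, to a sleeve of any desired size. It remains to find balls of $G$ near every point of a sleeve.

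\section{Uniform volume growth}\label{sec:growth}

A sleeve does not fill the balls that it is meant to secure. It only comes close to all of their points, and this turns out to be enough. For a scale $s$, call a vertex $p$ of a forest $S$ an \emph{$s$-hub} of $S$ if
\begin{align}
d(w,S)&\le s/512&&\text{for all $w\in B(p,s)$,}\label{eq:H1}\\
d_S(w,p)&\le101s&&\text{for all $w\in B(p,s/2)$ that belong to $S$.}\label{eq:H2}
\end{align}
Hubs persist because a long geodesic has no room for its zone in their vicinity.

\begin{lemma}\label{res:persist}
Let $p$ be an $s$-hub of $S$. If $S'$ arises from $S$ by attaching sleeves on geodesics of length at least $s/256$, then $p$ is an $s$-hub of $S'$.
\end{lemma}

\begin{proof}
It suffices to show that no vertex of $B(p,s/2)$ is added. If $s<512$, then \eqref{eq:H1} says that this ball already lies in $S$. So let $s\ge512$, and let $m:=s/256$, which is an integer.

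Suppose that $y\in B(p,s/2)$ is added with a sleeve on $P=p_0\cdots p_L$ and has index $\ell$. The zone of $P$ contains no vertex of $S$. By Observation~\ref{res:zone} and \eqref{eq:H1} we have $\ell/4<d(y,S)\le s/512$, so $\ell<s/128$. Since $m\le L$, the vertex $p_m$ exists, and
\[
d(p_m,p)\le|m-\ell|+d(p_\ell,y)+d(y,p)\le\frac s{128}+\frac s{512}+\frac s2\le s.
\]
Now \eqref{eq:H1} gives $d(p_m,S)\le s/512=m/2$, contrary to Observation~\ref{res:zone}.
\end{proof}

\begin{proposition}\label{res:hubs}
Let $P$ be a geodesic, let $s$ be a scale with $128s\le|P|$, and let $y\in A(P)$. Then $A(P)$ has an $s$-hub $p$ such that
\[
B(p,s)\subseteq Z(P)\qquad\text{and}\qquad d_{A(P)}(y,p)\le51\cdot2^{16}s.
\]
\end{proposition}

\begin{proof}
Write $P=p_0\cdots p_L$. We first show that every $p_\ell$ with $\ell\ge128s$ is an $s$-hub of $A(P)$. The ball $B(p_\ell,s)$ is part of the set $X$ in stage $s$, so \eqref{eq:H1} holds for $A_s$ by Lemma~\ref{res:extension}~\itm3. Let $w\in A_s$ lie in $B(p_\ell,s/2)$. By Lemma~\ref{res:sleeve}~\itm1, $w$ is joined in $A_s$ to some $p_i$ by a path of length at most $50s$, and then $|i-\ell|\le50s+s/2$. This gives \eqref{eq:H2} for $A_s$. The geodesics of later stages are longer than $2s/512$, so Lemma~\ref{res:persist} shows that $p_\ell$ is an $s$-hub of $A(P)$. Clearly $B(p_\ell,s)\subseteq Z(P)$.

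We now use induction on $L$. Every vertex of $P$ is within $128s$ steps along $P$ of one of the hubs just found, which settles the case $y\in P$. Otherwise $y$ was added in some stage $s'$, with a sleeve $A(P')$, where
\[
s'/512<|P'|\le s'<L.
\]

If $|P'|<128s$, then $s'<2^{16}s$. By Lemma~\ref{res:sleeve}~\itm1 we have $d_{A(P)}(y,P)\le50\cdot2^{16}s$, and a hub on $P$ is at most $128s$ further steps away.

If $|P'|\ge128s$, then by induction $A(P')$ has an $s$-hub $p$ within the required distance of $y$, and $B(p,s)\subseteq Z(P')\subseteq Z(P)$. The tree to which $A(P')$ was attached has no vertex in $Z(P')$. So $p$ is an $s$-hub of the whole tree immediately after this attachment. All geodesics attached afterwards are longer than $s'/512\ge s/4$. By Lemma~\ref{res:persist}, $p$ is an $s$-hub of $A(P)$.
\end{proof}

The constant in Proposition~\ref{res:hubs} does not grow with the depth of the recursion. This is the reason for leaving the sleeves porous: all geodesics attached in one stage have comparable lengths. The pores are filled only at the end of Construction~\ref{constr:forest}, by paths that are too short to leave the neighborhood of a hub.

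\begin{theorem}\label{thm:forest}
Let $F:=F^{(n)}$ and $1\le r\le2^{n-10}$. For every $v\in V(G)$ there is a vertex $p$ with $B(p,r)\subseteq B_F(v,Cr)$.
\end{theorem}

\begin{proof}
Let $s$ be the scale with $4r\le s<8r$, and define $k$ by $2^k=128s$. Then $k\le n$. By \eqref{eq:climb} there is a vertex $y\in F_k$ with
\[
d_F(v,y)\le6400s.
\]
The forest $F_k$ is a union of sleeves on geodesics of length at least $2^k$. Let $A(P)$ be one that contains $y$, and let $p$ be the $s$-hub given by Proposition~\ref{res:hubs}. When $A(P)$ was placed, the rest of the forest had no vertex in $Z(P)\supseteq B(p,s)$. So at that moment $p$ was an $s$-hub of the whole forest.

Put $j:=\max\{-1,\log_2(s/256)\}$, and note that $j<k$. All geodesics attached from that moment until the completion of $F_j$ are longer than $2^j\ge s/256$. By Lemma~\ref{res:persist}, $p$ is an $s$-hub of $F_j$.

Let $w\in B(p,r)$. There is a vertex $z\in F_j$ with $d_F(w,z)\le s/4$. Indeed, for $j=-1$ we take $z=w$, and otherwise \eqref{eq:climb} gives the bound $50s/256$. As $r\le s/4$, we have $z\in B(p,s/2)$. So $d_F(z,p)\le101s$ by \eqref{eq:H2}. Altogether
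\[
d_F(v,w)\le6400s+51\cdot2^{16}s+102s\le52\cdot2^{16}s\le2^{25}r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r<1$ take $p=v$. So let $r\ge1$.

Suppose that $G$ is infinite. It has countably many edges, so some subsequence of the forests $F^{(n)}$ converges edge by edge. The limit $F$ is a spanning forest. For fixed $v$ and $r$, whether $B_F(v,Cr)$ contains an $r$-ball of $G$ depends on finitely many edges only. By Theorem~\ref{thm:forest}, $F$ therefore has property \eqref{eq:ball}. Extend $F$ to a spanning tree $T$ of $G$. This can only enlarge the balls.

Suppose that $G$ is finite, of diameter $D\ge1$. Choose $n$ with $2^n\le D<2^{n+1}$. We may run Construction~\ref{constr:forest} with $N=\{x\}$, where $x$ is the head of a geodesic of length $D$. Then $T:=F^{(n)}$ is a spanning tree, and Theorem~\ref{thm:forest} covers $r\le2^{n-10}$. By \eqref{eq:climb} and \eqref{eq:sleeve}, $T$ has diameter at most $204\cdot2^n$. So $B_T(v,Cr)=V(G)$ for all larger $r$.
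\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $G$ satisfy \eqref{eq:uniform}, and let $T$ be a spanning tree with property \eqref{eq:ball}. For all $v$ and all $r\ge C$,
\begin{equation}\label{eq:treegrowth}
C_1\cdot g(c_1r/C)\le\min_{p}|B_G(p,r/C)|\le|B_T(v,r)|\le|B_G(v,r)|\le C_2\cdot g(c_2r).
\end{equation}
After decreasing $C_1$, the outer bounds hold for $1\le r<C$ too.
\end{proof}

\begin{remark}
If $|B_G(v,r)|$ is within constant factors of $r^\alpha$ for all $v$ and $r\ge1$, then by \eqref{eq:treegrowth} so is $|B_T(v,r)|$. The lower bound needs no uniformity at all, and it holds for weighted volumes. For every $\mu\colon V(G)\to\RR_{\ge0}$, the same tree $T$ satisfies $\inf_v\mu(B_T(v,Cr))\ge\inf_v\mu(B_G(v,r))$.
\end{remark}

\section{Unimodular random trees}\label{sec:unimodular}

A random rooted graph $(G,o)$, possibly with marks on its vertices and edges, is \emph{unimodular} if
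\[
\mathbb E\sum_{x\in V(G)}f(G,o,x)=\mathbb E\sum_{x\in V(G)}f(G,x,o)
\]
for all non-negative Borel functions $f$ of the isomorphism type of a marked graph with two distinguished vertices. This identity is the \emph{mass transport principle}. We regard a spanning forest as a marking of the edges by $0$ and $1$. As in \cite{KW}, a random graph has uniform growth $g$ if it satisfies \eqref{eq:uniform} a.s., with non-random constants.

We use the following standard facts from \cite{AL}. Unimodularity is preserved by adding i.i.d.\ labels, by computing new marks with a measurable rule that commutes with isomorphisms, by passing to the component of the root in a marked subgraph, and by weak limits in the local topology. Furthermore \cite[Theorems~6.1 and~6.2]{AL}, an a.s.\ infinite unimodular tree whose root has expected degree at most $2$ has a.s.\ one or two ends.

\begin{lemma}\label{res:equivariant}
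Let $G$ be infinite, with distinct labels $U_v\in\{0,1\}^{\mathbb N}$ on its vertices. For each $n$, the forest $F^{(n)}$ can be chosen as a measurable function of the labeled graph that commutes with isomorphisms.
\end{lemma}

\begin{proof}
We specify all choices in terms of the labels. For an integer $R\ge1$, let the \emph{$R$-color} of $v$ be the shortest initial segment of $U_v$ that is not an initial segment of the label of any other vertex of $B(v,2R)$. It exists because this ball is finite. Distinct vertices of the same $R$-color are at distance more than $2R$. Fix an enumeration of the finite binary words, and use the $R$-color classes, in this order, as the partition in Construction~\ref{constr:extension}.

To obtain the set $N$ of Construction~\ref{constr:forest}, go through the $2^n$-color classes in order. From each class, take all vertices at distance more than $2^{n+1}$ from those taken earlier.

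Each remaining choice is that of a geodesic from a finite set of candidates. Take the one whose sequence of labels is lexicographically least.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unimain}]
Give the vertices of $G$ independent, uniformly distributed labels, and let $F^{(n)}$ be as in Lemma~\ref{res:equivariant}. Then $(G,F^{(n)},o)$ is unimodular. The law of $(G,o)$ does not depend on $n$, and there are only two marks, so these laws form a tight sequence. Let $(G,F,o)$ be a subsequential weak limit. It is unimodular.

Fix $m\ge1$. Consider the event that the marked subgraph has no cycle within $B(o,m)$ and satisfies \eqref{eq:ball} for all $v\in B(o,m)$ and $r\le m$. This event depends on a bounded neighborhood of the root. By Theorem~\ref{thm:forest} it has probability one for all large $n$, and hence also in the limit. So $F$ is a.s.\ a spanning forest with property \eqref{eq:ball}.

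Let $T$ be the component of $o$ in $F$. Then $(T,o)$ is a unimodular random rooted tree, and it is infinite by \eqref{eq:ball}. If $(G,o)$ has uniform growth $g$, then so has $(T,o)$, by \eqref{eq:treegrowth}.

It remains to count the ends. By \eqref{eq:climb}, each component of $F^{(n)}$ is a finite tree, and so has average degree less than $2$. Let each vertex distribute a mass equal to its degree evenly over its component. The mass transport principle shows that the expected degree of $o$ in $F^{(n)}$ is at most $2$. By Fatou's lemma the same holds in $F$. So $T$ has a.s.\ one or two ends.

When $T$ has two ends, call its unique bi-infinite path the \emph{spine}, and let $\pi(y)$ be the vertex of the spine nearest to $y$ in $T$. Fix $r\ge C$, and let each $y$ send mass $1$ to every spine vertex within $T$-distance $r$ of $\pi(y)$. When $T$ has one end, no mass is sent. Each vertex sends at most $2r+1$, while a spine vertex $x$ receives at least $|B_T(x,r)|$. Hence
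\[
\mathbb P(o\text{ lies on a spine})\cdot C_1\,g(c_1r/C)\le2r+1.
\]
If $\limsup g(r)/r=\infty$, this probability must be $0$. Finally, let each $y$ send mass $1$ to $\pi(y)$ alone. The root a.s.\ receives nothing, so it a.s.\ sends nothing. This means that $T$ is a.s.\ one-ended.
\end{proof}

\begin{remark}
For a fixed infinite graph $G$, the law of $F^{(n)}$ is invariant under all automorphisms of $G$, and so is any weak limit on $\{0,1\}^{E(G)}$. Thus $G$ has an automorphism-invariant random spanning forest with property \eqref{eq:ball}, whether or not it is unimodular or amenable.
\end{remark}

\section{Concluding remarks and open questions}\label{sec:last}

\subsection{Subgraphs of uniform growth}

Kontogeorgiou and Winter also ask whether a graph of uniform growth $g$ has a subgraph of uniform growth $h$ whenever $h\in O(g)$, possibly under regularity assumptions such as super-additivity and log-concavity \cite[Question~5.2]{KW}. The answer is no, already for $h(r)=r^2$.

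\begin{example}\label{ex:smaller}
We choose numbers $1=t_1=R_1<t_2<R_2<\cdots$ with $R_i=i\,t_i$. Let $g$ be the continuous function with $g(r)=r$ on $[0,1]$ and
\[
(\log g)'(r)=\begin{cases}1/r&\text{if $t_i<r<R_i$},\\ 1/R_i&\text{if $R_i<r<t_{i+1}$}.\end{cases}
\]
This derivative is non-increasing and at least $1/r$. So $g$ is log-concave, and $g(r)/r$ is non-decreasing, which makes $g$ super-additive. Since $g$ grows exponentially on $[R_{i-1},t_i]$, we can choose each $t_i$ with $i\ge2$ so large that $g(t_i)\ge2R_i^2$. As $2e^{u-1}\ge u^2$ for $u\ge1$, it follows that $g(r)\ge r^2$ for all $r\ge t_2$.

By \cite[Theorem~1]{KW}, every super-additive and log-concave function is the uniform growth of a tree. Let $G$ be a tree that satisfies \eqref{eq:uniform} for our $g$, and suppose that a subgraph $H$ has uniform growth $r^2$. Since $G$ is a tree, $d_H=d_G$ on each component of $H$.

Fix $v\in H$. For large $i$ put $u:=t_i/c_1$ and $U:=R_i/(2c_2)$, so that $1\le u\le U$. Let $Y$ be a maximal subset of $B_H(v,U)$ with pairwise distances greater than $2u$. The balls $B_G(y,u)$ with $y\in Y$ are disjoint subsets of $B_G(v,2U)$, so
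\[
|Y|\le\frac{C_2\,g(R_i)}{C_1\,g(t_i)}=\frac{C_2}{C_1}\,i.
\]
The balls $B_H(y,2u)$ cover $B_H(v,U)$, which therefore has $O(i\,t_i^2)$ vertices. But it should have order $U^2$ vertices, that is, order $i^2t_i^2$. This is a contradiction for large $i$.
\end{example}

By Theorem~\ref{growth}, any positive result of this kind only needs to be proved for trees.

\begin{question}
For which pairs $(g,h)$ does every tree of uniform growth $g$ contain a subtree of uniform growth $h$?
\end{question}

Benjamini and Schramm \cite[Problem~1]{BSpinched} ask whether a graph whose $r$-balls all have size within constant factors of $a^r$, for some $a>1$, contains a tree of the same kind, possibly with a different base. Theorem~\ref{growth} gives a spanning tree whose balls lie between two exponentials. Their problem requires the two bases to agree, and we do not settle it.

\subsection{Beyond the construction}

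In \eqref{eq:ball} the ball of $G$ is allowed to move away from $v$. For graphs that are not of uniform growth this is unavoidable, even if we only compare cardinalities.

\begin{example}\label{ex:center}
For each integer $K\ge1$ we construct a finite graph $G$ with no spanning tree $T$ such that $|B_T(v,Kr)|\ge|B_G(v,r)|$ for all $v$ and $r$.

Put $\ell:=4K$ and $m:=8K+2$. Take $m$ disjoint paths $q_{i,0}\,q_{i,1}\cdots q_{i,m\ell}$, the \emph{rails}, and $m$ further vertices $z_1,\dots,z_m$. For all $i$ and $j$, join $q_{i,j\ell}$ to $z_j$ by a new path of length $\ell$, a \emph{spoke}. Let $W$ be an integer greater than twice the number of vertices so far. Attach $W^{k+1}$ leaves to each $q_{i,k}$, and $W^{m\ell+2}$ leaves to each $z_j$. Suppose that $T$ is a spanning tree as above.

For $k<m\ell$, the ball $B_G(q_{i,k},2)$ has more than $W^{k+2}$ vertices. So $B_T(q_{i,k},2K)$ contains a vertex that carries at least $W^{k+2}$ leaves. The spokes are too long to be crossed, so this is a later vertex of the same rail, reached along the rail. Hence $T$ contains all rails.

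In the same way, the radius $r=\ell+1$ shows that each $q_{i,j\ell}$ is within $T$-distance $2K\ell$ of one of $z_1,\dots,z_m$. So $T$ contains at least $m/(4K+1)=2$ complete spokes at each rail. These $2m$ spokes join $m$ rails and $m$ vertices $z_j$, and so they close a cycle in $T$.
\end{example}

The forest of Theorem~\ref{unimain} need not be connected. On a non-amenable Cayley graph it cannot be, since an invariant spanning tree with at most two ends forces amenability \cite{AL}. In the amenable case one may hope to combine our theorem with that of Tim\'ar \cite{timar}.

\begin{question}
Does every amenable Cayley graph have an invariant random spanning \emph{tree} of the same uniform growth?
\end{question}

Each forest $F^{(n)}$ is a function of i.i.d.\ labels, but we obtained $F$ only as a weak limit.

\begin{question}
Can the forest in Theorem~\ref{unimain} be chosen as a factor of i.i.d.? Does every Borel graph of bounded degree have a Borel spanning forest with property \eqref{eq:ball}, for some constant in place of $C$?
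\end{question}

\end{document}
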